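\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Adv}{\mathrm{Adv}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\no}[1]{\lVert #1\rVert_1}
\newcommand{\nt}[1]{\lVert #1\rVert_2}
\newcommand{\rnd}{\stackrel{\$}{\gets}}
\newcommand{\kw}[1]{\mathbf{#1}}
\newcommand{\heading}[1]{\paragraph*{\textbf{\textup{#1}}}}

\begin{document}
\title{A Small-Adversary Theorem\\ for Stateful Probabilistic Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A program logic can bound what an unknown adversary achieves against a
probabilistic program, once the user has found a suitable invariant on
distributions. Decision procedures need no invariant, but they typically ask
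for exact equality, fix the state space, or bound the number of interactions.
Cryptographic statements allow none of these simplifications.

We decide such statements for oracles that keep Booleans and $\ell$-bit words in
finitely many variables and use exclusive-or, equality tests, random sampling
and arbitrary loops. Adversaries are adaptive and computationally unbounded.
Every pair of such programs is either perfectly indistinguishable for all large
$\ell$, or has an integer \emph{degree} $b$: a constant number of calls achieves
advantage $\Omega(2^{-b\ell})$, and $q$ calls never achieve more than
$O((q/2^\ell)^b)$. The degree is computable, and deciding whether the advantage
is negligible is PSPACE-complete. The same holds for bad events, uniformity and
independence, and the method extends to birthday bounds on unbounded logs.
Adding counters, field multiplication or readable tables makes the problem
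undecidable.
\end{abstract}

\section{Introduction}

Many properties of probabilistic programs quantify over code that nobody has
written. An \emph{adversary} calls the procedures of a program, its
\emph{oracles}, and chooses each call after seeing the previous answers. The goal
is to show that a bad event stays unlikely, or that a secret stays nearly
independent of everything the adversary sees. The logic \textsc{Ellora} of Barthe
et al.~\cite{ellora} states such properties as assertions on distributions and
proves them with an invariant that every oracle call preserves. The approach
remains active~\cite{elton}. Its cost is that the invariant, and the bound it
carries, must be found by hand.

One would like an algorithm to find both. Four features of the problem stand in
the way.
\begin{description}
\item[Small errors.] Security rarely holds exactly, since a secret can be guessed
  by luck. Linear algebra decides exact equivalence of finite-state
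  systems~\cite{tzeng}, but says nothing about how errors accumulate.
\item[A security parameter.] A claim concerns all word lengths $\ell$ at once, and
  the number of states is exponential in $\ell$.
\item[Unbounded interaction.] The number $q$ of calls grows with $\ell$, so the
  adversary cannot be unrolled.
\item[Exclusive-or.] It is tempting to treat random words as independent symbols.
  This is unsound for exclusive-or~\cite{unruh}: any $\ell+1$ words are linearly
  dependent, and attacks exploit this fact~\cite{bm}.
\end{description}
Two questions follow.
\begin{enumerate}
\item Does security against a few calls imply security against many?
\item Can the best security bound be computed from the program text?
\end{enumerate}
We answer both positively for programs with finitely many variables whose
operations on words are sampling, exclusive-or and comparison for equality. Write
$\Adv_q(\ell)$ for the best advantage of a $q$-call adversary in telling two such
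programs apart. Unless it vanishes for all large $\ell$, there are an integer $b$
and constants $c,C,L>0$ with
\[
  c\cdot 2^{-b\ell}\;\le\;\Adv_q(\ell)\;\le\;C\cdot\bigl(q/2^{\ell}\bigr)^{b}
  \qquad\text{for all $q\ge L$ and all large $\ell$.}
\]
Neither side can be improved in general. To our knowledge, this gives the first
decision procedure for negligible advantage that handles all four features
together.

\heading{Abstract systems.}
We first forget the program text and keep only its symmetry under invertible
linear maps of words. For every system with this symmetry we prove
$\Adv_q\le C q^{n}\Adv_L$, where $C$, $n$ and $L$ depend only on the number of
variables (Theorem~\ref{thm:small}). They depend neither on $\ell$ nor on the
transition probabilities, which may be arbitrarily small. The key fact is that
the $\ell_1$ and Hilbert norms of a symmetric operator agree up to a constant
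independent of $\ell$. This lets us build an invariant from spectral projections
and still measure errors in statistical distance.

\heading{Concrete programs.}
For programs, the data behind the invariant are rational functions of $2^\ell$.
This yields the degree $b$, the sharp exponent of $q$, and a polynomial-space
algorithm (Theorem~\ref{thm:degree}). It also shows that computational and
statistical security coincide for this language.

\heading{Case studies and limits.}
We extend the result to collisions in an unbounded log, which covers the
PRP/PRF switching argument that illustrates adversarial reasoning
in~\cite{ellora}. We then show that four natural extensions of the language each
destroy either the small-adversary property or decidability.

\section{Mathematical Preliminaries}

Fix $\ell\ge1$. Let $V=\F_2^\ell$ be the set of \emph{words}, and let $G$ be the
group of invertible linear maps of $V$.

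\begin{definition}
A \emph{type} is a set $X=Q\times V^k$, where the finite set $Q$ and the number
$k$ do not depend on $\ell$. The group $G$ acts on all $k$ words simultaneously.
The \emph{relation space} of $(c,v)\in X$ is
$\{\alpha\in\F_2^k\mid\alpha\cdot v=0\}$, where $\alpha\cdot v=\sum_i\alpha_iv_i$.
\end{definition}

Products of types are types. Two elements lie in the same orbit exactly when they
have the same component in $Q$ and the same relation space. If their words span a
space of dimension $r$, the orbit has $\prod_{i<r}(2^\ell-2^i)$ elements. We index
orbits by pairs of a component and a relation space, counting an orbit as empty
when $r>\ell$. The number of orbits is then independent of $\ell$. Throughout, $C$
denotes a constant that depends only on the types involved, unless we say
otherwise. Its value may change from line to line.

Signed measures on $X$ are row vectors $h$, with weight $\wt(h)=\sum_xh(x)$ and
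norm $\no h=\sum_x|h(x)|$.

\begin{definition}
A \emph{kernel} $K:X\to Y$ is a real matrix with $K(gx,gy)=K(x,y)$ for all
$g\in G$. We write $K[x]$ for its row at $x$, and $\no K=\max_x\no{K[x]}$. For an
orbit $o$ of $X\times Y$, the \emph{basic kernel} $T_o$ has as its row at $x$ the
uniform distribution on $\{y\mid(x,y)\in o\}$, or zero if this set is empty.
\end{definition}

The product $KK'$ applies $K$ first. Every kernel is uniquely a sum
$K=\sum_oc_o(K)T_o$, where $c_o(K)=0$ for empty $o$. These \emph{coordinates}
satisfy
\begin{equation}\label{eq:coord}
  \max_o|c_o(K)|\;\le\;\no K\;\le\;\sum_o|c_o(K)|.
\end{equation}

We need a second norm. Let $m(x)=1/|Gx|$, so that $m$ gives weight one to each
nonempty orbit, and let $\langle h,h'\rangle=\sum_xh(x)h'(x)/m(x)$. Write $\nt K$
for the resulting operator norm of $h\mapsto hK$. The adjoint
$K^*(y,x)=m(x)K(x,y)/m(y)$ is again a kernel.

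\begin{lemma}\label{lem:norms}
Every kernel satisfies $\nt K\le C\no K$ and $\no K\le C\nt K$.
\end{lemma}
\begin{proof}
For functions $f$ on $X$ and $g$ on $Y$ we have
\begin{equation}\label{eq:form}
  \langle(mf)K,\,mg\rangle=\sum_oc_o(K)\;\mathbb{E}_{(x,y)\in o}[f(x)g(y)],
\end{equation}
where the expectation is uniform. By Cauchy--Schwarz, $\nt K\le\sum_o|c_o(K)|$,
and the first inequality follows from~\eqref{eq:coord}.

For the second, fix nonempty orbits $X_0\subseteq X$ and $Y_0\subseteq Y$. An orbit
$o\subseteq X_0\times Y_0$ is determined by its relation space $R_o$, the set of
pairs $(\alpha,\beta)$ with $\alpha\cdot x=\beta\cdot y$ for $(x,y)\in o$. Given any
subspace $R$ of such pairs, put
\[
  a(x)=(\alpha\cdot x)_{(\alpha,\beta)\in R},\qquad
  a'(y)=(\beta\cdot y)_{(\alpha,\beta)\in R}.
\]
On $o$, the equation $a(x)=a'(y)$ holds exactly when $R\subseteq R_o$. Choose
$\xi:V^R\to\{-1,1\}$ uniformly at random. Let $f=\xi\circ a$ on $X_0$ and
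$g=\xi\circ a'$ on $Y_0$, and let both vanish elsewhere. Then $mf$ and $mg$ are
unit vectors. For $(x,y)\in X_0\times Y_0$, the mean of $f(x)g(y)$ over $\xi$ is
$1$ if $a(x)=a'(y)$, and $0$ otherwise. Averaging~\eqref{eq:form} over $\xi$ gives
\[
  \Bigl|\sum_{o\subseteq X_0\times Y_0,\;R_o\supseteq R}c_o(K)\Bigr|\le\nt K .
\]
Take $R=R_o$ and argue by downward induction on $\dim R_o$. The number of
subspaces does not depend on $\ell$, so $|c_o(K)|\le C\nt K$ for every $o$. Now
apply~\eqref{eq:coord}.\qed
\end{proof}

Any real function of a self-adjoint kernel $E$ is a polynomial in $E$, and hence
a kernel. This applies to its spectral projections, to its pseudo-inverse $E^+$,
and to $|K|=(K^*K)^{1/2}$.

\begin{lemma}\label{lem:polar}
Let $K:X\to Y$ be a kernel.
\begin{enumerate}
\item There is a kernel $U$ with $K=U|K|$, $|K|=U^*K$ and $\no U,\no{U^*}\le C$.
\item There are kernels $B_T$ with $\no{B_T}\le C$ and $K=\sum_TB_T\,TK$, where $T$
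  ranges over the basic kernels $Y\to X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The kernel $U=K|K|^+$ satisfies both equations, and $\nt U=\nt{U^*}\le1$.
Lemma~\ref{lem:norms} gives the first claim. For the second, expand $U^*$ in
$K=UU^*K$ as $\sum_oc_o(U^*)T_o$, and take $B_{T_o}=c_o(U^*)U$.\qed
\end{proof}

\section{Programs and Assertions}

\paragraph*{Programs.}
We use the imperative language of~\cite{ellora} with two data types, words and
Booleans. Word variables are written $x$ and Boolean variables $z$:
\begin{align*}
e&::=x\mid 0\mid e\oplus e
\qquad\qquad
\phi::=z\mid\kw{true}\mid e=e\mid\neg\phi\mid\phi\wedge\phi\\
s&::=\kw{skip}\mid\kw{abort}\mid x\gets e\mid z\gets\phi\mid x\rnd V
   \mid z\rnd\mathrm{Bern}(\rho)\mid s;s\\
 &\qquad\mid\kw{if}\ \phi\ \kw{then}\ s\ \kw{else}\ s
   \mid\kw{while}\ \phi\ \kw{do}\ s\mid\kw{call}\ f .
\end{align*}
Here $\rho$ is rational and procedures are not recursive. The text of a program
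does not depend on $\ell$. Loops need not terminate, and they may run for a number
of steps exponential in $\ell$.

A \emph{game} consists of an initialization statement and finitely many oracles.
Each oracle takes and returns a tuple of words and Booleans. All variables start
as $0$ or false, and they keep their values between calls.

\paragraph*{Semantics.}
Stores form a type. A statement denotes a sub-distribution over final stores for
each initial store, with missing weight for runs that abort or diverge. Every
primitive commutes with $G$, so this denotation is a kernel. To compare two games
with the same oracles' signatures, we merge them into one object.

\begin{definition}
A \emph{system} consists of types $\Omega$, $\In$ and $\Out$, a nonnegative kernel
$M:\Omega\times\In\to\Out\times\Omega$ with $\no M\le1$, and a $G$-invariant vector
$h_0$ on $\Omega$ with $\no{h_0}\le2$.
\end{definition}

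For two games, a state in $\Omega$ is a store together with a bit naming the game.
An element of $\In$ is an oracle name with arguments, and an element of $\Out$ is
an answer. The vector $h_0$ is the sub-distribution after initializing the first
game, minus that for the second. Put
$M_{x,y}(\omega,\omega')=M((\omega,x),(y,\omega'))$. Then
\begin{equation}\label{eq:contract}
  \sum_y\no{hM_{x,y}}\le\no h\qquad\text{for all $h$ and $x$.}
\end{equation}

\paragraph*{Semantics of Adversaries.}
An adversary sees only the answers to its calls. It is not restricted to our
language: it may inspect individual bits and use unlimited time and memory. Its
\emph{advantage} is the absolute difference between the probabilities that it
terminates and accepts in the two games. Let $\Adv_q$ be the supremum over
adversaries making at most $q$ calls.

Randomized adversaries are mixtures of deterministic ones, which are decision
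trees. A leaf with transcript $\tau=(x_1,y_1,\dots,x_j,y_j)$ contributes
$\wt(h_\tau)$ to the difference, where $h_\tau=h_0M_{x_1,y_1}\cdots M_{x_j,y_j}$. This
description defines $\Adv_q$ for every system. Let
\[
  v_0(h)=|\wt(h)|,\qquad
  v_{j+1}(h)=\max\Bigl(v_0(h),\ \max_x\sum_yv_j(hM_{x,y})\Bigr).
\]
Each $v_j$ is a $G$-invariant seminorm, and $v_j\le v_{j+1}$. The number $v_q(h_0)$
is the largest value of $\sum_\tau|\wt(h_\tau)|$ over trees of depth at most $q$.
Accepting on the positive leaves, or on the negative ones, shows that
\begin{equation}\label{eq:adv}
  \Adv_q\le v_q(h_0)\le2\Adv_q .
\end{equation}

\paragraph*{Assertions.}
Three kinds of post-condition for a single game reduce to advantages. In each
case, let $\beta_q$ be the supremum of the stated quantity over $q$-call
adversaries. We form two games by adding an oracle $\mathsf{fin}$, after which
every call aborts.
\begin{itemize}
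\item \emph{Bad events:} the probability that $\phi$ holds at the end. In the first
  game $\mathsf{fin}$ aborts unless $\phi$ holds. In the second it always aborts.
\item \emph{Laws:} the statistical distance between $(\mathit{view},e)$ and
  $(\mathit{view},u)$, where $\mathit{view}$ is the adversary's final state and $u$
  is an independent uniform word. The oracle $\mathsf{fin}$ returns $e$ in the
  first game and a fresh sample in the second.
\item \emph{Independence:} the same distance for a secret that is set by an almost
  surely terminating initialization and never modified, compared with an
  independent copy. The second game obtains the copy by running the initialization
  again on separate variables.
\end{itemize}
The two games agree until $\mathsf{fin}$ is called, so in all three cases
\begin{equation}\label{eq:assert}
  \Adv_q\le\beta_q\le\Adv_{q+1}.
\end{equation}

\section{Bounding Adversaries}\label{sec:abstract}

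Fix the types $\Omega$, $\In$ and $\Out$. Let $n$ be the number of orbits of
$\Omega\times\Omega$, and let $L=n^2$.

\begin{theorem}[Small adversaries]\label{thm:small}
There is a constant $C$ such that, for every $\ell$, every system with these types
and every $q\ge1$,
\[
  \Adv_q\le C\,q^{\,n}\,\Adv_L .
\]
\end{theorem}

The proof has three steps. We describe what short interactions can reach, inside
a space of dimension at most $n$. We show that one more call reaches nothing new,
up to a constant factor. Iterating this would cost a factor $C^q$, so the last
step uses~\eqref{eq:contract} to reduce the cost to a polynomial.

\paragraph*{Conditioning on Answers.}
Let $\cA$ be the algebra of kernels $\Omega\to\Omega$. We think of $D\in\cA$ as a
family of signed measures $D[a]$, indexed by a bounded memory $a$ of the
adversary. Let $N(a,x,y)$ be the size of the orbit of $y$ under the stabilizer of
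$(a,x)$. Define a kernel $\widehat D:\Omega\times\In\times\Out\to\Omega$ by
\[
  \widehat D[a,x,y]=N(a,x,y)\cdot D[a]\,M_{x,y}.
\]
The factor $N$ compensates for the small probability of any particular random
answer. Indeed, for every $G$-invariant seminorm $\nu$,
\begin{equation}\label{eq:cond}
  \nu\bigl(\widehat D[a,x,y]\bigr)\le\sum_{y'}\nu\bigl(D[a]M_{x,y'}\bigr),
\end{equation}
because $N(a,x,y)$ terms of the sum are equal to $\nu(D[a]M_{x,y})$. In particular,
$\no{\widehat D}\le\no D$.

Let $\cT$ be the set of basic kernels $\Omega\to\Omega\times\In\times\Out$, indexed
by orbits. Each $T\in\cT$ gives a linear map $\Psi_T(D)=T\widehat D$ on $\cA$, with
$\no{\Psi_T(D)}\le\no D$. For sequences $w$ over $\cT$, define $D_w\in\cA$ by
\[
  D_\emptyset[a]=h_0,\qquad D_{wT}=\Psi_T(D_w).
\]
Let $\cW$ be the set of sequences of length less than $L$. Its size is a constant.
Put
\[
  \delta=\max_{w\in\cW}\ \max_{a\in\Omega}\ \bigl|\wt(D_w[a])\bigr| .
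\]

\begin{lemma}\label{lem:lower}
$\delta\le2\Adv_L$.
\end{lemma}
\begin{proof}
We show by induction on $w$ that $v_j(D_w[a])\le v_{j+|w|}(h_0)$ for all $j$ and $a$.
The empty sequence is immediate. By~\eqref{eq:cond},
$v_j(\widehat{D_w}[a,x,y])\le v_{j+1}(D_w[a])$. Each row of $D_{wT}$ is zero or an
average of rows of $\widehat{D_w}$, which completes the induction. Take $j=0$ and
use~\eqref{eq:adv}.\qed
\end{proof}

\paragraph*{Saturation.}
Sequences of length $L$ add nothing, even quantitatively.

\begin{lemma}\label{lem:sat}
If $|w|=L$, then $D_w=\sum_{u\in\cW}\gamma_uD_u$ with $|\gamma_u|\le C$.
\end{lemma}
\begin{proof}
Let $d_w\in\mathbb{R}^n$ be the row vector of coordinates of $D_w$.
By~\eqref{eq:coord}, each $\Psi_T$ is an $n\times n$ matrix with entries in $[-1,1]$.
The positive semidefinite matrices $S_j=\sum_{|u|=j}d_u^\top d_u$ satisfy
\begin{equation}\label{eq:theta}
  S_{j+1}=\Theta(S_j),\qquad\text{where }\
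  \Theta(S)=\sum_{T\in\cT}\Psi_T^\top S\,\Psi_T .
\end{equation}
The map $\Theta$ acts on a space of dimension $L$ and has entries bounded by $C$.
By Cayley--Hamilton, $S_L=\sum_{j<L}\kappa_jS_j$ with $|\kappa_j|\le C$. Hence, in
the semidefinite order,
\[
  d_w^\top d_w\;\preceq\;S_L\;\preceq\;C\sum_{u\in\cW}d_u^\top d_u .
\]
So $(d_u\zeta)_{u\in\cW}\mapsto d_w\zeta$, for column vectors $\zeta$, is a
well-defined linear functional of Euclidean norm at most $\sqrt C$. The vector that
represents it is the required $\gamma$.\qed
\end{proof}

We summarize all short interactions in one positive semidefinite kernel,
\[
  E=\Bigl(\sum_{w\in\cW}D_w^*D_w\Bigr)^{1/2}\in\cA .
\]
This is $|H|$ for the kernel $H:\cW\times\Omega\to\Omega$ with rows
$H[w,a]=D_w[a]$. Lemma~\ref{lem:polar}(1) therefore gives $B_w,U_w\in\cA$, of
$\ell_1$ norm at most $C$, with
\begin{equation}\label{eq:factor}
  D_w=B_wE\quad(w\in\cW),\qquad E=\sum_{w\in\cW}U_wD_w .
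\end{equation}
By Lemma~\ref{lem:sat}, such a kernel $B_w$ also exists when $|w|=L$.

\begin{lemma}\label{lem:key}
The kernel $E$ has the following properties.
\begin{enumerate}
\item $h_0=g_0E$ for some vector $g_0$ with $\no{g_0}\le C$.
\item $|\wt(gE)|\le C\delta\no g$ for every vector $g$.
\item For every vector $g$ and input $x$, there are vectors $g_y$ with
  $gEM_{x,y}=g_yE$ for all $y$, and $\sum_y\no{g_y}\le C\no g$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim, take any row of $B_\emptyset$. By~\eqref{eq:factor}, $gE$ is a
linear combination of rows $D_w[a]$, $w\in\cW$, whose coefficients have total
absolute value at most $C\no g$. This gives the second claim, and it reduces the
third to a single row $D_w[a]$. By Lemma~\ref{lem:polar}(2),
\[
  \widehat{D_w}=\sum_{T\in\cT}B_T\,T\widehat{D_w}
   =\sum_{T\in\cT}B_T\,D_{wT}=B'E,\qquad\no{B'}\le C .
\]
So $D_w[a]M_{x,y}=g_yE$ for $g_y=B'[a,x,y]/N(a,x,y)$. Finally,
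$\sum_y1/N(a,x,y)$ is the number of orbits of the stabilizer of $(a,x)$ on $\Out$,
which is at most $C$.\qed
\end{proof}

\paragraph*{The Invariant.}
The cost of $q$ calls is governed by the number of scales at which $E$ has
eigenvalues.

\begin{proposition}\label{prop:scales}
Let $A\ge1$ and $\sigma_1>\dots>\sigma_p>0$. Suppose that each eigenvalue of $E$
greater than $A\delta$ lies in some interval $[\sigma_i/A,\,A\sigma_i]$. Then
$\Adv_q\le C\,q^{\,p}\,\delta$ for all $q\ge1$, where $C$ depends only on the types
and on $A$.
\end{proposition}
\begin{proof}
If $\delta=0$, Lemma~\ref{lem:key} gives $\wt(h_\tau)=0$ for every transcript
$\tau$. So assume $\delta>0$.

Assign each eigenvalue greater than $A\delta$ to one interval containing it, and
discard the $\sigma_i$ that receive none. Then $\sigma_p>\delta$ if $p>0$. Also
$p\le n$, since $E$ lies in an algebra of dimension at most $n$. Set
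$\sigma_{p+1}=\delta$. For $i\le p$, let $\Pi_i$ be the spectral projection for the
eigenvalues assigned to $\sigma_i$. For $1\le i\le p+1$, let $W_i$ be the row space
of $\Pi_1+\dots+\Pi_{i-1}$, and define seminorms
\[
  \Delta_i(h)=\min_{h'\in W_i}\no{h-h'},\qquad e_i(h)=\Delta_i(h)/\sigma_i .
\]
We first establish two facts.

\smallskip\noindent
(a) \emph{For every $g$ and $i$, we have $e_i(gE)\le C\no g$.}
The vector $gE$ differs from an element of $W_i$ by $gE(1-\sum_{j<i}\Pi_j)$. The
kernel applied to $g$ here has Hilbert norm at most $A\sigma_i$. By
Lemma~\ref{lem:norms}, its $\ell_1$ norm is at most $C\sigma_i$.

\smallskip\noindent
(b) \emph{For every $h$ and $i$, we can write $h=r+\sum_{j<i}g_jE$ with
$\no r=\Delta_i(h)$ and $\no{g_j}\le Ce_j(h)$.}
Let $h'$ be a point of $W_i$ nearest to $h$. Put $r=h-h'$ and $g_j=h'\Pi_jE^+$, so
that $h'=\sum_{j<i}g_jE$. The kernel $\Pi_jE^+$ annihilates $W_j$. Its Hilbert norm
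is at most $A/\sigma_j$, so its $\ell_1$ norm is at most $C/\sigma_j$. Hence
$\no{g_j}\le C\Delta_j(h')/\sigma_j$. Finally,
$\Delta_j(h')\le\Delta_j(h)+\Delta_i(h)\le2\Delta_j(h)$, because $W_j\subseteq W_i$.

\smallskip
Now fix an input $x$ and decompose $h$ as in~(b). Apply~\eqref{eq:contract} to $r$.
Apply Lemma~\ref{lem:key}(3) and then~(a) to each $g_jE$. We get
\begin{equation}\label{eq:tri}
  \sum_ye_i(hM_{x,y})\;\le\;e_i(h)+C\sum_{j<i}e_j(h).
\end{equation}
The coefficient of $e_i(h)$ on the right is exactly one. Define
\[
  \Phi(h)=\sum_{i=1}^{p+1}q^{\,p+1-i}\,e_i(h).
\]
By~\eqref{eq:tri}, $\sum_y\Phi(hM_{x,y})\le\theta\,\Phi(h)$, where $\theta=1+Cp/q$.
Fact~(b) with $i=p+1$ and Lemma~\ref{lem:key}(2) give
\[
  v_0(h)\le\delta\,e_{p+1}(h)+C\delta\sum_{j\le p}e_j(h)\le C\delta\,\Phi(h).
\]
By induction on $j$, we obtain $v_j(h)\le C\delta\,\theta^j\,\Phi(h)$, with the same
$C$ for all $j$. Fact~(a) and Lemma~\ref{lem:key}(1) give $\Phi(h_0)\le Cq^p$. Since
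$\theta^q$ is bounded by a constant, \eqref{eq:adv} concludes the proof.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:small}]
Apply Proposition~\ref{prop:scales} with $A=1$ to the distinct positive eigenvalues
of $E$. There are at most $n$ of them. Then apply Lemma~\ref{lem:lower}.\qed
\end{proof}

\paragraph*{The Invariant as an Assertion.}
The proof constructs an invariant on distributions, of the kind that the user of
an assertion-based logic must supply. Let a hidden fair coin choose the game. Let
$\mu$ be the joint sub-distribution of the adversary's store $z$, the number $j$ of
calls made so far, and the state $\omega$. Put
$h_{z,j}(\omega)=\pm2\mu(z,j,\omega)$, with the sign given by the coin. The assertion
\[
  \sum_{z,j}\theta^{-j}\,\Phi(h_{z,j})\le Cq^{\,p}
\]
holds initially. Oracle calls preserve it by~\eqref{eq:tri}, and the adversary's
private steps preserve it by the triangle inequality.

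\section{A Concrete Decision Procedure}

We return to programs and write $\Adv_q(\ell)$ to show the word length. In this
section, constants may depend on the two games but not on $q$ or $\ell$.

\begin{theorem}[Degree]\label{thm:degree}
Every pair of games has a \emph{degree} $b\in\N\cup\{\infty\}$ with the following
properties.
\begin{enumerate}
\item If $b=\infty$, then $\Adv_q(\ell)=0$ for all $q$ and all $\ell\ge\ell_0$, where
  $\ell_0$ is linear in the number of word variables.
\item If $b<\infty$, there are $c,C>0$ such that $\Adv_L(\ell)\ge c\,2^{-b\ell}$ for all
  large $\ell$, and $\Adv_q(\ell)\le C\,(q/2^\ell)^b$ for all $q,\ell\ge1$.
\end{enumerate}
The degree is computable in polynomial space. Deciding whether $b\ge1$ is
PSPACE-complete, and so is deciding whether $b=\infty$.
\end{theorem}

\paragraph*{Symbolic Coordinates.}
Put $t=2^\ell$. The next lemma follows by counting orbits; its proof is in
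Appendix~\ref{app:rational}.

\begin{lemma}\label{lem:rational}
For $\ell\ge\ell_0$, the coordinates of $D_\emptyset$, the matrices $\Psi_T$ and the
structure constants of $\cA$ are the values at $t$ of rational functions over
$\mathbb{Q}$ that do not depend on $\ell$.
\end{lemma}

The algorithm computes the single rational function
\begin{equation}\label{eq:Z}
  Z(t)=\sum_{w\in\cW}\ \sum_a\wt(D_w[a])^2,
\end{equation}
where $a$ ranges over one representative of each orbit of $\Omega$. It returns
$\infty$ if $Z=0$. Otherwise $Z$ is a nonzero sum of squares of rational functions
that are bounded at infinity. So $Z(t)$ has the order of $t^{-2b}$ for an integer
$b\ge0$, and the algorithm returns $b$.

\paragraph*{Scales.}
The entries of $E$ need not be rational in $t$. Nevertheless its eigenvalues have
integer orders.

\begin{lemma}\label{lem:scales}
There is $A_0\ge1$ such that, for all large $\ell$, every positive eigenvalue of $E$
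lies in $[t^{-i}/A_0,\,A_0t^{-i}]$ for some $i\in\N$.
\end{lemma}
\begin{proof}
Give $\cA$ the Euclidean norm of its coordinates. By~\eqref{eq:coord} and
Lemma~\ref{lem:norms}, it is within a constant factor of the Hilbert norm. Write
$s_k$ for the $k$-th largest singular value. Consider the linear maps
\[
  R:\cA\to\cA,\quad K\mapsto KE,\qquad\quad
  \Lambda:\cA^{\cW}\to\cA,\quad(K_w)_w\mapsto\sum_wK_wD_w .
\]
By~\eqref{eq:factor}, each is the other composed with a bounded map. So $s_k(R)$ and
$s_k(\Lambda)$ agree up to a constant factor.

By Lemma~\ref{lem:rational}, the entries of $\Lambda$ lie in the ring of rational
functions bounded at infinity. This is a discrete valuation ring with uniformizer
$1/t$. Its Smith normal form gives $\Lambda=P\Sigma P'$, where $P$ and $P'$ are
invertible over the ring, and $\Sigma$ is diagonal with entries $0$ or $t^{-i}$.
For large $t$, the matrices $P$, $P'$ and their inverses are bounded. Hence every
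nonzero $s_k(\Lambda)$ is within a constant factor of some $t^{-i}$.

Let $\sigma>0$ be an eigenvalue of $E$. Let $\Pi_\ge$ and $\Pi_>$ be the spectral
projections for the eigenvalues at least $\sigma$ and greater than $\sigma$, and let
$k=\dim\cA\Pi_\ge$. On $\cA\Pi_\ge$ we have $\nt{KE}\ge\sigma\nt K$. On
$\cA(1-\Pi_>)$, whose codimension is less than $k$, we have $\nt{KE}\le\sigma\nt K$. By
the Courant--Fischer formulas, $s_k(R)$ is within a constant factor of
$\sigma$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:degree}]
For $\ell\ge\ell_0$ we have $\delta^2\le Z(t)\le C\delta^2$. If $Z=0$, then $\delta=0$,
and Proposition~\ref{prop:scales} gives the first claim.

Otherwise there is $A_1\ge1$ with $t^{-b}/A_1\le\delta\le A_1t^{-b}$ for large $\ell$.
Lemma~\ref{lem:lower} gives the lower bound. Put $A=A_0A_1$. By
Lemma~\ref{lem:scales}, an eigenvalue greater than $A\delta$ has $i<b$. So
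Proposition~\ref{prop:scales} applies with the $b$ scales $1,t^{-1},\dots,t^{-(b-1)}$,
and $\Adv_q(\ell)\le Cq^bt^{-b}$. Enlarging $C$ covers the finitely many remaining
$\ell$. The complexity claims are proved in Appendix~\ref{app:pspace}.\qed
\end{proof}

By~\eqref{eq:assert}, the theorem also holds with $\beta_q$ in place of $\Adv_q$, for
bad events, laws and independence. It settles security against efficient
adversaries as well.

\begin{corollary}
For a pair of games, the following are equivalent:
\textup{(i)}~$b\ge1$;
\textup{(ii)}~every adversary making polynomially many calls has negligible
advantage;
\textup{(iii)}~every polynomial-time adversary has negligible advantage.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:degree} shows that (i) implies (ii), which implies (iii). Suppose
that $b=0$. The numbers $\wt(h_\tau)$ and $v_j(h_\tau)$ depend only on the orbit of
$\tau$, and $\sum_yv_j(h_\tau M_{x,y})$ depends only on the orbit of $(\tau,x)$. So a
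tree attaining $v_L(h_0)$ can be described by a finite table. For each orbit of
transcripts $\tau$, the table gives a verdict or an orbit for $(\tau,x)$. Gaussian
elimination identifies the orbit of $\tau$ and finds a suitable $x$ in polynomial
time. There are finitely many tables, so one of them has advantage at least $c/2$
for infinitely many $\ell$. This contradicts~(iii).\qed
\end{proof}

\section{Case Studies: Embedding Collision Arguments}

Game-based proofs often replace a secret random function by fresh samples. The
error is at most the probability that two of its arguments collide~\cite{br}. This
event refers to an unbounded history, but it can still be handled.

Let each oracle call append at most one entry, a tuple of words and Booleans, to a
write-only \emph{log} that is initially empty. Fix a Boolean expression $\phi$ on
$r\ge1$ entries. A \emph{collision} is a subsequence of $r$ entries that satisfies
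$\phi$. Let $\beta_q(\ell)$ be the largest probability of a collision that a
$q$-call adversary can achieve.

\begin{theorem}[Collisions]\label{thm:log}
There is a computable $b\in\N\cup\{\infty\}$ with the following properties. If
$b=\infty$, then $\beta_q(\ell)=0$ for all $q$ and all large $\ell$. Otherwise there are
$c,C,L>0$ such that, for all $q\ge L$ and all large $\ell$,
\[
  c\,2^{-b\ell}\le\beta_q(\ell)\le C\,q^{\,r-1}\,(q/2^\ell)^b .
\]
\end{theorem}
\begin{proof}
Remove the log and give each oracle an extra Boolean argument $\mathit{keep}$. The
new game stores the first $r-1$ entries produced by calls with $\mathit{keep}$
true. It then tests each later entry against them, and raises a flag if $\phi$
holds. Let $\beta'_q$ be the best probability of raising the flag. A raised flag
implies a collision, so $\beta'_q\le\beta_q$.

Conversely, take an adversary for the original game and a set $J$ of $r-1$ call
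numbers. Let it set $\mathit{keep}$ exactly on the calls in $J$. Every collision
raises the flag for some $J$, so $\beta_q\le q^{r-1}\beta'_q$ by the union bound.
Apply Theorem~\ref{thm:degree} and~\eqref{eq:assert} to the flag.\qed
\end{proof}

The following examples are small enough for their degrees to be checked by hand.

\paragraph*{PRP/PRF Switching.}
The bad event of the switching lemma is that a lazily sampled function repeats an
output. The adversary can answer repeated queries itself, so the oracle becomes
$a\rnd V;\ \kw{log}\ a;\ \kw{return}\ a$, with $\phi$ the equality of two entries.
The degree is $1$, and Theorem~\ref{thm:log} gives the birthday bound
$O(q^2/2^\ell)$. In~\cite{ellora}, this bound, with its exact constant, is obtained
from an invariant supplied by the user.

\paragraph*{Online Encryption.}
Consider CBC encryption of a stream, one block $x$ per call. The chaining value $u$
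is initially uniform. Replacing the cipher by fresh samples and logging its
arguments gives the first oracle below. The second delays its output by one block.
\begin{align*}
  \mathsf{enc}(x)&:\quad\kw{log}\ x\oplus u;\ \ u\rnd V;\ \ \kw{return}\ u\\
  \mathsf{enc}'(x)&:\quad\kw{log}\ x\oplus u;\ \ y\gets u;\ \ u\rnd V;\ \ \kw{return}\ y
\end{align*}
For $\mathsf{enc}$ the degree is $0$: passing back the previous answer twice logs $0$
twice. For $\mathsf{enc}'$ each entry is uniform given the earlier ones, so the
degree is $1$. These are the known blockwise attack~\cite{jmv} and its
repair~\cite{fmp}.

\paragraph*{A Sequence of Locks.}
Sample $b$ secret words. An oracle compares its argument with the current secret,
reports the result, and moves to the next secret on a match. The bad event is that
all $b$ secrets have been matched. A constant number of calls succeeds with
probability $O(2^{-b\ell})$. For $b\le q\le2^\ell$, spending $\lfloor q/b\rfloor$ calls
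on each secret succeeds with probability $(\lfloor q/b\rfloor/2^\ell)^b$. So every
degree occurs, and the upper bound in Theorem~\ref{thm:degree} is attained up to a
constant.

\section{Case Studies: Extending the Language}

\paragraph*{Inner Products.}
Sample a secret linear form $s$ on $V$. One oracle returns the bit $s(x)$ for a word
$x$. Another silently raises a flag if its argument equals $s$. An adversary making
$j$ calls has at most $2^j$ transcripts, so it raises the flag with probability at
most $j2^{j-\ell}$. With $\ell+1$ calls it always succeeds. The conclusion of
Theorem~\ref{thm:small} thus fails.

This game is still symmetric under $G$, acting on words and on forms, and it has a
bounded number of orbits. Bounded symmetry alone is therefore not enough. The step
that breaks is Lemma~\ref{lem:norms}, since the orbit of a pair is no longer
determined by equalities.

\paragraph*{Arithmetic and Tables.}
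Three other extensions rule out any algorithm. The proof is in
Appendix~\ref{app:undec}.

\begin{theorem}\label{thm:undec}
Extend the language with any one of the following: increment modulo $2^\ell$;
multiplication in $\F_{2^\ell}$; or readable tables indexed by words. Then it is
undecidable whether a bad event has negligible probability against all adversaries
making polynomially many calls.
\end{theorem}

\section{Related Work}

\paragraph*{More on Decision Procedures.}
Tzeng~\cite{tzeng} decides exact equivalence of probabilistic automata by showing
that short words span all reachable vectors. Kiefer et al.~\cite{kmoww} study the
complexity of this problem and apply it to open programs over fixed finite data.
Lemma~\ref{lem:sat} is a quantitative form of the spanning argument. Exact
quantitative questions are harder: comparing the total variation distance of two
hidden Markov models with a threshold is undecidable~\cite{kiefer}.

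Boja\'nczyk et al.~\cite{bfkm} extend the spanning argument to weighted register
automata, by bounding chains of equivariant subspaces. Yang, Boja\'nczyk and
Klin~\cite{ybk} obtain such bounds for further data domains, including, in
characteristic zero, domains approximated by finite structures with few orbits. The
case $b=\infty$ of our theorem is close to these results. Chains of subspaces do not
control approximate equivalence, however, as the inner-product game shows.

Jutla and Roy~\cite{jr} consider branching programs with the same word operations as
ours. They decide the existence of simulators in time independent of the word
length, which is a different question from the growth of the advantage with $q$.
Barthe, Jacomme and Kremer~\cite{bjk} decide exact equivalence over all extensions of
a finite field. They allow multiplication, but their positive results concern
loop-free programs without an interacting adversary. Carmer and Rosulek~\cite{cr}
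decide indistinguishability for straight-line linear programs that call a random
oracle and take no input.

\paragraph*{Other Approaches.}
Logics such as \textsc{Ellora}~\cite{ellora} and Elton~\cite{elton} cover far more
programs than ours and can prove exact constants, with guidance from the user.
Symbolic models with probabilistic choice~\cite{csv,cck} handle cryptographic
primitives, but they treat lucky guesses as impossible. Two of our ingredients have
precedents elsewhere. Treating the size of a finite vector space as a formal
parameter in the composition of kernels underlies Knop's interpolation
categories~\cite{knop}. Rescaling a flag of nearly invariant subspaces, as we do
in $\Phi$, is familiar from work on the joint spectral radius~\cite{bochi}.

\section{Conclusion and Perspectives}

For stateful programs over words with exclusive-or and equality, a constant number
of calls reveals the order of the best attack, and that order can be computed. The
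proof also produces an invariant on distributions that establishes the bound.

The result has limits. We have not implemented the procedure, and our constants
are large; in particular, $L$ is exponential in the size of the program. Random
functions are covered only through collision arguments, and
Theorem~\ref{thm:undec} shows that some restriction on tables is necessary. We also
leave open the case of oracles that keep one hidden stack between calls. Its exact
version contains language equivalence of probabilistic pushdown automata~\cite{fjkw},
whose decidability is unknown.

\begin{thebibliography}{99}
\bibitem{ellora} Barthe, G., Espitau, T., Gaboardi, M., Gr\'egoire, B., Hsu, J., Strub, P.-Y.: An assertion-based program logic for probabilistic programs. In: ESOP (2018)
\bibitem{bjk} Barthe, G., Jacomme, C., Kremer, S.: Universal equivalence and majority of probabilistic programs over finite fields. ACM Trans. Comput. Log. 23(1) (2022)
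\bibitem{bm} Bellare, M., Micciancio, D.: A new paradigm for collision-free hashing: incrementality at reduced cost. In: EUROCRYPT (1997)
\bibitem{br} Bellare, M., Rogaway, P.: The security of triple encryption and a framework for code-based game-playing proofs. In: EUROCRYPT (2006)
\bibitem{bochi} Bochi, J.: Inequalities for numerical invariants of sets of matrices. Linear Algebra Appl. 368 (2003)
\bibitem{bfkm} Boja\'nczyk, M., Fijalkow, J., Klin, B., Moerman, J.: Orbit-finite-dimensional vector spaces and weighted register automata. TheoretiCS 3, article 13 (2024)
\bibitem{borodin} Borodin, A.: On relating time and space to size and depth. SIAM J. Comput. 6(4) (1977)
\bibitem{bcp} Borodin, A., Cook, S., Pippenger, N.: Parallel computation for well-endowed rings and space-bounded probabilistic machines. Inf. Control 58 (1983)
\bibitem{cr} Carmer, B., Rosulek, M.: Linicrypt: a model for practical cryptography. In: CRYPTO (2016)
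\bibitem{csv} Chadha, R., Sistla, A.P., Viswanathan, M.: Verification of randomized security protocols. In: LICS (2017)
\bibitem{cck} Cheval, V., Crubill\'e, R., Kremer, S.: Symbolic protocol verification with dice: process equivalences in the presence of probabilities. In: CSF (2022)
\bibitem{fjkw} Forejt, V., Jan\v{c}ar, P., Kiefer, S., Worrell, J.: Language equivalence of probabilistic pushdown automata. Inf. Comput. 237 (2014)
\bibitem{fmp} Fouque, P.-A., Martinet, G., Poupard, G.: Practical symmetric on-line encryption. In: FSE (2003)
\bibitem{jmv} Joux, A., Martinet, G., Valette, F.: Blockwise-adaptive attackers. In: CRYPTO (2002)
\bibitem{jr} Jutla, C.S., Roy, A.: A completeness theorem for pseudo-linear functions with applications to UC security. ECCC TR10-092 (2010)
\bibitem{kiefer} Kiefer, S.: On computing the total variation distance of hidden Markov models. In: ICALP (2018)
\bibitem{kmoww} Kiefer, S., Murawski, A., Ouaknine, J., Wachter, B., Worrell, J.: On the complexity of equivalence and minimisation for $\mathbb{Q}$-weighted automata. Log. Methods Comput. Sci. 9(1) (2013)
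\bibitem{knop} Knop, F.: Tensor envelopes of regular categories. Adv. Math. 214 (2007)
\bibitem{elton} Li, K.H., Aguirre, A., Haselwarter, P.G., Tassarotti, J., Birkedal, L.: Elton: urn resources for reasoning about adversarial probabilistic programs. arXiv:2607.13459 (2026)
\bibitem{minsky} Minsky, M.: Computation: Finite and Infinite Machines. Prentice-Hall (1967)
\bibitem{tzeng} Tzeng, W.-G.: A polynomial-time algorithm for the equivalence of probabilistic automata. SIAM J. Comput. 21(2) (1992)
\bibitem{unruh} Unruh, D.: The impossibility of computationally sound XOR. IACR ePrint 2010/389 (2010)
\bibitem{ybk} Yang, J., Boja\'nczyk, M., Klin, B.: The finite length property of the Rado graph and friends. arXiv:2605.21681 (2026)
\end{thebibliography}

\appendix

\section{Rationality of Coordinates}\label{app:rational}

We prove Lemma~\ref{lem:rational}. Choose $\ell_0$ larger than the number of words in
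any tuple considered below. Each such tuple consists of a bounded number of stores,
inputs and outputs.

\paragraph*{Oracles.}
Run an oracle from $(\omega,x)$ while keeping a frozen copy of $(\omega,x)$. A
configuration consists of this copy, the current store and the control point,
including the call stack. As procedures are not recursive, configurations form a
type. One step of execution is a kernel, so it induces a Markov chain on orbits.

A deterministic step maps each orbit into a single orbit, independently of $\ell$. A
Boolean sample has constant probabilities. For a word sample, suppose that the other
words of the configuration span a space of dimension $r$. The new word equals each of
the $2^r$ elements of this space with probability $1/t$. It lies outside the space
with probability $1-2^r/t$, and all such values give the same orbit.

For $\ell\ge\ell_0$ these probabilities are positive, so the graph of the chain does
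not depend on $\ell$. Delete the orbits from which the oracle cannot return. The
probabilities of returning in each orbit are then the unique solution of a linear
system with coefficients in $\mathbb{Q}[1/t]$, which is nonsingular for every
$\ell\ge\ell_0$. By Cramer's rule, they are rational in $t$. The coordinates of $M$ are
sums of these probabilities. The same argument applies to the weight that $h_0$ gives
to each orbit.

\paragraph*{Products.}
For $(x,y)\in o$ we have $K(x,y)=c_o(K)\,|Gx|/|o|$. Orbit sizes are polynomials in $t$,
so rational coordinates are equivalent to rational entries. This covers $D_\emptyset$.
The number $N(a,x,y)$ is a ratio of two orbit sizes. For $D\in\cA$, we have
\[
  \Psi_T(D)(a',\omega')=\sum_{a,x,y,\omega}
   T\bigl(a',(a,x,y)\bigr)\,N(a,x,y)\,D(a,\omega)\,M_{x,y}(\omega,\omega').
\]
The summand is constant on each orbit $o$ of tuples $(a',\omega',a,x,y,\omega)$. If $o$
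projects onto the orbit of $(a',\omega')$, it contributes $|o|/|G(a',\omega')|$ terms.
Taking $D$ basic shows that the matrix of $\Psi_T$ is rational in $t$. Products of two
basic kernels are treated in the same way.\qed

\section{Complexity}\label{app:pspace}

\paragraph*{Upper Bound.}
An orbit is represented by its finite component and a reduced basis of its relation
space. This takes polynomially many bits. Hence $n$, $L$, $|\cT|$ and the number of
orbits in Appendix~\ref{app:rational} are at most some $N_0$ that is exponential in a
polynomial of the input size. The transition probabilities between orbits are
computable in polynomial space.

We do not enumerate $\cW$. The weight $\wt(D[a])$ is a fixed sum of coordinates of
$D$. So by~\eqref{eq:theta} and~\eqref{eq:Z},
\[
  Z=\sum_{j<L}\lambda\bigl(\Theta^j(S_0)\bigr)
\]
for a fixed linear functional $\lambda$ with integer coefficients.

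The entries of $\Theta$ and $S_0$ have a common denominator. It is a product of powers
of an integer, of $t$, of the factors $t-2^i$, and of the determinants from Cramer's
rule. After clearing it, the computation of $Z$ has a constant number of stages. Each
stage consists of graph reachability, determinants, iterated sums and products, or
matrix powers over $\mathbb{Z}[t]$. All dimensions, degrees and bit lengths are
polynomial in $N_0$.

These operations have uniform circuits of depth polylogarithmic in $N_0$~\cite{bcp}.
Such circuits can be evaluated in space polynomial in their depth~\cite{borodin},
with input bits recomputed on demand. So every coefficient of the numerator and
denominator of $Z$ can be examined in polynomial space. If the numerator is zero, then
$b=\infty$. Otherwise $2b$ is the degree of the denominator minus that of the
numerator.

\paragraph*{Lower Bound.}
Termination of deterministic Boolean programs with loops is PSPACE-complete, since
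they simulate linearly bounded machines. Let the only oracle of the first game run such
a program, and let that of the second game abort. The degree is $0$ if the program
terminates, and $\infty$ otherwise.\qed

\section{Undecidable Extensions}\label{app:undec}

We prove Theorem~\ref{thm:undec} by reduction from halting of two-counter
machines~\cite{minsky}. A single oracle simulates one step of the machine per call,
and raises a flag when the machine halts. We show that, in each extension, $q<2^\ell$
steps are simulated correctly except with probability $O(q^2/2^\ell)$. If the machine
halts, a constant number of calls then raises the flag with probability tending to
one. If it does not, polynomially many calls raise the flag with negligible
probability.

\paragraph*{Increment.}
Represent each counter by two words, which count its increments and its decrements.
The counter is zero when the two are equal. The simulation is exact for fewer than
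$2^\ell$ steps.

\paragraph*{Multiplication.}
Use the same representation, with a count $i$ stored as $u^{i+1}$ for a word $u$ sampled
at initialization. A comparison can be wrong only if $u=0$ or $u^d=1$ for some
$1\le d\le q$. At most $q^2+1$ words have this property.

\paragraph*{Tables.}
Represent each counter by a linked list, with the word $0$ for the empty list. An
increment samples a new address and stores the old head there. A decrement follows the
link. The simulation is exact unless a sampled address equals $0$ or an earlier address,
which has probability at most $q^2/2^\ell$.\qed

\end{document}
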